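\documentclass[letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{ex}{Example}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calIC}{\mathcal{IC}}
\newcommand{\calCC}{\mathcal{CC}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ima}{Im}

\title[Euler Obstructions of Determinantal Varieties]{A Direct Computation of the Local Euler Obstructions of Determinantal Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
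Let $\tau_{m,n,k}$, with $m\geq n$, be the projective variety of $m\times n$ matrices whose kernel has dimension at least $k$, over an algebraically closed field of any characteristic. We give a short proof that its local Euler obstruction at a matrix with kernel of dimension $k+i$ is $\binom{k+i}{i}$. The formula is due to Gaffney, Grulha and Ruas over $\bbC$ and to Zhang in general. By definition the obstruction is a Chern number on a product of two Grassmannians. After two changes of sign, which cancel, this number counts the zeros of a vector field on one of the factors. No induction, Schubert calculus, topology or sheaf theory is needed. We also recover Zhang's theorems on the intersection cohomology characteristic cycle and on the Chern-Mather class.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $K$ and integers $0\leq k<n\leq m$. The determinantal variety $\tau_{m,n,k}\subset\bbP^{mn-1}$ parametrizes the nonzero linear maps $K^n\to K^m$, up to scalar, with kernel of dimension at least $k$. We write $\tau_{m,n,k}^\circ$ for the open subset where this dimension is exactly $k$.

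The local Euler obstruction $Eu_X$ and the Chern-Mather class $c_M(X)$ are the two invariants from which MacPherson \cite{Mac} built Chern classes of singular complex varieties. The formula of Gonz\'alez-Sprinberg and Verdier \cite{GS} expresses $Eu_X$ by intersection theory, and serves as its definition over $K$.

The function $Eu_{\tau_{m,n,k}}$ has been computed in several ways. Over $\bbC$, Gaffney, Grulha and Ruas \cite{GGR} obtained it by induction from the Brasselet-L\^e-Seade formula and the Euler characteristics of complex links found in \cite{EG}. Also over $\bbC$, it follows from the microlocal index theorem once one knows the stalks and the characteristic cycle of the intersection cohomology complex. This approach is implicit in \cite{BF} and is carried out by L\H{o}rincz and Raicu \cite{LR}. The characteristic cycle is supplied by \cite{BFL}, or by the recent criterion of Graham, Jeon and Larson \cite{GJL}. For square matrices in characteristic $0$, Zhang \cite{Z3} gave a short derivation from MacPherson's natural transformation, Aluffi's duality theorem for Chern-Mather classes, and a formula for the Chern classes of the strata.

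The only proof we know of in arbitrary characteristic is Zhang's earlier one \cite{Z2}, which is the closest to ours. It identifies the Nash blowup, computes the Segre class of each fiber, and then shows that the resulting integrals obey Pascal's recursion, by embedding Grassmannians in one another and comparing Chern roots.

In this paper we give a more direct proof of the following results of \cite{Z2}. Let $S_l$ and $Q_l$, $l=1,2$, be the tautological sub and quotient bundles of the two factors of $\bbG=G(k,k+i)\times G(i,m-n+k+i)$.

\begin{thm*}[Theorems~\ref{thm:integral} and~\ref{thm:binomial}]
Over any algebraically closed field, and for every $\varphi\in\tau_{m,n,k+i}^\circ$,
\begin{align*}
Eu_{\tau_{m,n,k}}(\varphi)
&=\int_{\bbG}c(S_1^\vee\otimes Q_2)^{-1}c(Q_1^\vee\otimes S_2)^{-1}\\
&=\int_{\bbG}\ctop(S_1^\vee\otimes S_2)\,\ctop(Q_1^\vee\otimes Q_2)
=\binom{k+i}{i}.
\end{align*}
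\end{thm*}

The first two equalities come from the resolution used in \cite{EG,Z2}. We apply it at the vertex of a normal slice, as the reduction in \cite{GGR} allows. There the fiber is the zero section of a vector bundle, so its Segre class is immediate. We never need to know that this resolution is the Nash blowup.

The main simplification is in the last equality. The integral does not change when its integrand is replaced by $\ctop(S_1^\vee\otimes S_2^\vee)\,\ctop(Q_1\otimes Q_2)$. Now the second factor is the class of a copy of $G(k,k+i)$, and the first restricts to the top Chern class of that Grassmannian. We have not found this step in the literature. It was suggested by the count of critical points in the Eckart-Young theorem \cite[Example~2.3]{DHOST}, which we do not use. A different sign symmetry of Grassmannian integrals appears in \cite{Z3}.

The proof of the theorem above consists of Lemma~\ref{lem:model} and \S\S\ref{S:det}, \ref{S:nash} and \ref{S:euler}. The remaining sections treat the other two results of \cite{Z2}.

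\begin{thm*}[Theorem~\ref{thm:cc}]
For $K=\bbC$, the intersection cohomology complex of $\tau_{m,n,k}$ has irreducible characteristic cycle, equal to the conormal cycle of $\tau_{m,n,k}$.
\end{thm*}

\begin{thm*}[Theorem~\ref{thm:mather}]
Over any algebraically closed field, the Tjurina transform $\nu\colon\hat\tau\to\tau_{m,n,k}$ satisfies $c_M(\tau_{m,n,k})=\nu_*(c(T_{\hat\tau})\cap[\hat\tau])$.
\end{thm*}

The first is deduced from the Euler obstruction in the same way as in \cite{Z2}, and we claim nothing new in that deduction. For the second, \cite{Z2} uses MacPherson's transformation in characteristic $0$, and then transfers the resulting identity in $A_*(\bbP^{mn-1})$ to other fields. We obtain it in $A_*(\tau_{m,n,k})$, for all $K$ at once, by one pushforward.

\section{Local Euler Obstruction and Chern-Mather Class}

Varieties are reduced and irreducible, fibers are scheme-theoretic, and we omit pullbacks of bundles from the notation. Besides the formal properties of Chern classes, we use three facts from \cite{Ful}.
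\begin{enumerate}
\item[(F1)] If $f\colon Y'\to Y$ is a proper birational morphism of varieties and $Z\subset Y$ is a closed subscheme, then $f_*s(f^{-1}Z,Y')=s(Z,Y)$ \cite[Proposition~4.2(a)]{Ful}.
\item[(F2)] If $Z\subset Y$ is a regular embedding with normal bundle $E$, then $s(Z,Y)=c(E)^{-1}\cap[Z]$ \cite[\S\S4.1--4.2]{Ful}.
\item[(F3)] If a section of a rank $e$ bundle $E$ on a smooth variety has zero scheme $Z$ of pure codimension $e$, then $[Z]=\ctop(E)$ \cite[Proposition~14.1]{Ful}.
\end{enumerate}

Let $X$ be a $d$-dimensional closed subvariety of a smooth variety $M$. Its \emph{Nash blowup} $\sigma\colon\widetilde X\to X$ is the closure in $Gr_d(T_M)$ of the set of tangent spaces at smooth points of $X$. It carries the tautological rank $d$ bundle $\widetilde\calT$.

\begin{defn}[\cite{Mac,GS}]
The \emph{Chern-Mather class} of $X$ and its \emph{local Euler obstruction} at $x\in X$ are
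\[
c_M(X)=\sigma_*\bigl(c(\widetilde\calT)\cap[\widetilde X]\bigr),\qquad
Eu_X(x)=\int c(\widetilde\calT)\cap s(\sigma^{-1}(x),\widetilde X).
\]
\end{defn}

Clearly $Eu_X(x)$ depends only on a neighborhood of $x$. It is well known that any modification on which the tangent bundle extends may replace $\widetilde X$.

\begin{lemma}\label{lem:model}
Let $\pi\colon N\to X$ be a proper birational morphism of varieties. Let $\calT\subset\pi^*T_M$ be a subbundle that agrees with $\pi^*T_X$ on a dense open set. Then
\[
c_M(X)=\pi_*\bigl(c(\calT)\cap[N]\bigr),\qquad
Eu_X(x)=\int c(\calT)\cap s(\pi^{-1}(x),N).
\]
\end{lemma}

\begin{proof}
The subbundle defines a morphism $N\to Gr_d(T_M)$ that sends a dense open set, hence all of $N$, into $\widetilde X$. The resulting map $N\to\widetilde X$ is proper and birational, and it pulls $\widetilde\calT$ back to $\calT$. Apply the projection formula and (F1).
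\end{proof}

\section{Determinantal Varieties and their Resolutions}

\subsection{Determinantal Varieties}\label{S:det}
Let $\Sigma_{m,n,k}\subset\Hom(K^n,K^m)$ be the affine variety of maps with kernel of dimension at least $k$, and let $\Sigma^\circ_{m,n,k}$ be the locus where it is exactly $k$. Here we also allow $k=n$.

Suppose that $\varphi$ has kernel of dimension $k+i$. Choose bases in which $\varphi=\left(\begin{smallmatrix}I&0\\0&0\end{smallmatrix}\right)$, and write matrices in the corresponding block form $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$. Where $A$ is invertible, we may take $A$, $B$, $C$ and $D-CA^{-1}B$ as coordinates. By row and column operations, the kernels of the whole matrix and of $D-CA^{-1}B$ have the same dimension. This has two consequences.

First, for $\varphi\neq0$, work in the chart $a_{11}=1$ of $\bbP^{mn-1}$. Then a neighborhood of $\varphi$ in $\tau_{m,n,k}$ is identified with
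\begin{equation}\label{eq:slice}
U\times\Sigma_{m-n+k+i,\,k+i,\,k},
\end{equation}
where $U$ is open in an affine space and $\varphi$ corresponds to a point $(u,0)$.

Second, for $i=0$, the variety $\Sigma_{m,n,k}$ is near $\varphi$ the graph $D=CA^{-1}B$. So it is smooth at $\varphi$, with tangent space $D=0$:
\begin{equation}\label{eq:tangent}
T_\varphi\Sigma_{m,n,k}=\{\theta\mid\theta(\ker\varphi)\subset\Ima\varphi\}
\qquad(\varphi\in\Sigma_{m,n,k}^\circ).
\end{equation}

\subsection{The Tjurina Transform}
This resolution is used only in \S\S\ref{S:cc}--\ref{S:mather}. Let $S,Q$ be the tautological bundles on $G(k,n)$. The \emph{Tjurina transform} is the bundle of lines
\[
\hat\tau=\bbP(\Hom(Q,K^m))=\{(\Lambda,\varphi)\mid\Lambda\subset\ker\varphi\}\subset G(k,n)\times\bbP^{mn-1},
\]
with its projection $\nu$ to $\tau_{m,n,k}$. The map $\nu$ is an isomorphism over $\tau^\circ_{m,n,k}$, and so $\dim\tau_{m,n,k}=(m+k)(n-k)-1$. Over $\tau^\circ_{m,n,k+i}$ the fiber is $G(k,k+i)$. For $i\geq1$, the codimension of this stratum satisfies
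\begin{equation}\label{eq:small}
i(m-n+2k+i)>2ki=2\dim G(k,k+i).
\end{equation}
That is, $\nu$ is a small resolution.

\subsection{A Substitute for the Nash Blowup}\label{S:nash}
Put $\bbG=G(k,n)\times G(n-k,m)$, with tautological bundles $S_1,Q_1$ and $S_2,Q_2$. Let $E\subset F$ be the subbundles of the trivial bundle $\Hom(K^n,K^m)$ whose fibers at $(\Lambda,\Gamma)\in\bbG$ are
\[
E=\{\theta\mid\theta(\Lambda)=0,\ \Ima\theta\subset\Gamma\}=Q_1^\vee\otimes S_2,
\qquad
F=\{\theta\mid\theta(\Lambda)\subset\Gamma\}.
\]
By definition $F$ is the kernel of the surjection onto $\Hom(S_1,Q_2)$. An element of $F$ induces maps $\Lambda\to\Gamma$ and $K^n/\Lambda\to K^m/\Gamma$. Every such pair occurs, and both maps vanish exactly on $E$. Hence
\begin{equation}\label{eq:EF}
c(F)=c(S_1^\vee\otimes Q_2)^{-1},\qquad
F/E\cong(S_1^\vee\otimes S_2)\oplus(Q_1^\vee\otimes Q_2).
\end{equation}

\begin{prop}\label{prop:model}
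The projection $\pi\colon E\to\Sigma_{m,n,k}$ from the total space of $E$, with the pullback of $F$, satisfies the hypotheses of Lemma~\ref{lem:model}. The fiber $\pi^{-1}(0)$ is the zero section.
\end{prop}

\begin{proof}
As $E$ is a subbundle of $\bbG\times\Hom(K^n,K^m)$, the map $\pi$ is proper and $\pi^{-1}(0)$ is the zero section as a scheme. The map $\pi$ is surjective, and over $\Sigma^\circ_{m,n,k}$ the morphism $\varphi\mapsto(\ker\varphi,\Ima\varphi,\varphi)$ is its inverse. There $F$ is the tangent bundle, by \eqref{eq:tangent}.
\end{proof}

\section{Local Euler Obstruction of $\tau_{m,n,k}$}\label{S:euler}

In this section $\varphi\in\tau^\circ_{m,n,k+i}$. Let $V=K^{k+i}$ and $W=K^{m-n+k+i}$. We use the notation of \S\ref{S:nash} for the slice $\Sigma=\Sigma_{m-n+k+i,k+i,k}\subset\Hom(V,W)$. Thus
\[
\bbG=G_1\times G_2,\qquad G_1=G(k,V),\qquad G_2=G(i,W).
\]
The bundles $Q_1$ and $S_2$ both have rank $i$, and $\dim G_1=ki$.

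\begin{thm}\label{thm:integral}
We have
\begin{align*}
Eu_{\tau_{m,n,k}}(\varphi)
&=\int_{\bbG}c(S_1^\vee\otimes Q_2)^{-1}c(Q_1^\vee\otimes S_2)^{-1}\\
&=\int_{\bbG}\ctop(S_1^\vee\otimes S_2)\,\ctop(Q_1^\vee\otimes Q_2).
\end{align*}
\end{thm}

\begin{proof}
By \eqref{eq:slice} and Proposition~\ref{prop:model}, we may apply Lemma~\ref{lem:model} to $U\times E\to U\times\Sigma$ and the bundle $T_U\oplus F$. The fiber over $(u,0)$ is $\bbG$, with normal bundle $T_U\oplus E$. Since $T_U$ is trivial, (F2) gives
\[
Eu_{\tau_{m,n,k}}(\varphi)=\int_\bbG c(F)\,c(E)^{-1}=\int_\bbG c(F/E).
\]
By \eqref{eq:EF} these are the two integrals in the statement, because the summands of $F/E$ have ranks $\dim G_1$ and $\dim G_2$.
\end{proof}

\begin{thm}\label{thm:binomial}
We have $Eu_{\tau_{m,n,k}}(\varphi)=\binom{k+i}{i}$.
\end{thm}

\begin{proof}
Expand the last integrand of Theorem~\ref{thm:integral} as a polynomial in the Chern classes of $S_1,Q_1,S_2,Q_2$. A monomial has nonzero integral only if its degree in the classes of $S_1$ and $Q_1$ is $\dim G_1=ki$. So replacing both $S_1$ and $Q_1$ by their duals multiplies the integral by $(-1)^{ki}$. Dualizing the rank $ki$ bundle $S_1\otimes S_2$ then multiplies it by $(-1)^{ki}$ again. Therefore
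\begin{equation}\label{eq:flip}
Eu_{\tau_{m,n,k}}(\varphi)=\int_{G_1\times G_2}\ctop(S_1^\vee\otimes S_2^\vee)\,\ctop(Q_1\otimes Q_2).
\end{equation}

Since $m\geq n$, there is a linear injection $\iota\colon V^\vee\to W$. The composite
\[
Q_1^\vee\hookrightarrow V^\vee\xrightarrow{\ \iota\ }W\to Q_2
\]
is a section of $Q_1\otimes Q_2$. Its zero scheme is defined by $\iota(Q_1^\vee)\subset S_2$. Both sides are rank $i$ subbundles of $W$, so this means $S_2=\iota(Q_1^\vee)$. The zero scheme is thus the graph of a morphism $G_1\to G_2$. Its codimension $\dim G_2$ is the rank of $Q_1\otimes Q_2$, and on it $S_2^\vee\cong Q_1$. By (F3),
\[
Eu_{\tau_{m,n,k}}(\varphi)=\int_{G_1}\ctop(S_1^\vee\otimes Q_1)=\int_{G_1}\ctop(T_{G_1}).
\]

This is the Euler number of $G_1$, which is $\binom{k+i}{i}$ in every characteristic. Indeed, a diagonal endomorphism $t$ of $V$ with distinct eigenvalues $t_a$ defines a vector field $S_1\to V\xrightarrow{t}V\to Q_1$. Its zeros are the $t$-stable subspaces, that is, the $\binom{k+i}{i}$ coordinate subspaces. In the standard chart $(x_{ab})$ at such a point its components are $(t_a-t_b)x_{ab}$, with $a\neq b$. So every zero is reduced, and (F3) finishes the proof.
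\end{proof}

In particular, the value of $Eu_{\tau_{m,n,k}}$ on the smallest stratum $\tau_{m,n,n-1}$ is $e(m,n,k)=\binom{n-1}{k}$. The recursion of \cite{GGR,Z2},
\[
e(m,n,k)+e(m,n,k+1)=e(m+1,n+1,k+1)\qquad(0\leq k\leq n-2),
\]
is then Pascal's rule.

\begin{ex}
For $m=n$ and $k=i=1$, the slice is the cone over a smooth quadric surface, and $\bbG=\bbP^1\times\bbP^1$. Let $x,y$ be the two hyperplane classes. The last integrand of Theorem~\ref{thm:integral} is $(x-y)(y-x)$, and that of \eqref{eq:flip} is $(x+y)^2$. Both have degree $2$.
\end{ex}

\section{The Characteristic Cycle of the Intersection Cohomology Complex}\label{S:cc}

Let $K=\bbC$. For a closed subvariety $X$ of a smooth variety $M$, let $\calIC_X$ be its intersection cohomology complex, normalized to be perverse. Write $\chi_x$ for the Euler characteristic of the stalk at $x$, and extend $Eu_X$ by zero to $M$. We use two classical theorems.
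\begin{enumerate}
\item (Goresky-MacPherson \cite[\S6.2]{GM}.) If $\nu\colon Y\to X$ is a small resolution, then $\calIC_X\cong R\nu_*\bbC_Y[\dim X]$. Hence $\chi_x(\calIC_X)=(-1)^{\dim X}\chi(\nu^{-1}(x))$.
\item (The index theorem of Kashiwara and Dubson \cite{BDK}, with signs as in \cite[\S1]{LR}.) If a constructible complex $\calF$ on $M$ has characteristic cycle $\calCC(\calF)=\sum_Zc_Z[T^*_ZM]$, then $\chi_x(\calF)=\sum_Z(-1)^{\dim Z}c_Z\,Eu_Z(x)$.
\end{enumerate}

\begin{thm}\label{thm:cc}
We have $\calCC(\calIC_{\tau_{m,n,k}})=[T^*_{\tau_{m,n,k}}\bbP^{mn-1}]$.
\end{thm}

\begin{proof}
Let $X=\tau_{m,n,k}$ and $x\in\tau^\circ_{m,n,k+i}$. By \eqref{eq:small}, statement (1) and Theorem~\ref{thm:binomial},
\[
(-1)^{\dim X}\chi_x(\calIC_X)=\chi(G(k,k+i))=\binom{k+i}{i}=Eu_X(x).
\]
Off $X$, the two ends of this equation vanish. The functions $Eu_Z$ are linearly independent, since $Eu_Z$ is supported on $Z$ and is generically $1$ there. So (2) forces $c_X=1$ and $c_Z=0$ for $Z\neq X$.
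\end{proof}

\section{Chern-Mather Class of $\tau_{m,n,k}$}\label{S:mather}

The field $K$ is again arbitrary, and $r=n-k$. We need a geometric form of Lagrange interpolation for symmetric polynomials; compare \cite{CL,Hiep}.

\begin{lemma}\label{lem:interp}
Let $Y$ be a smooth variety, and let $p\colon Y\times G(r,m)\to Y$ be the projection. Let $S_2,Q_2$ be the tautological bundles of $G(r,m)$. If $R$ and $L$ are bundles on $Y$, with $R$ of rank $r$ and $L$ of rank at most $m-r$, then
\[
p_*\bigl(\ctop(R^\vee\otimes Q_2)\,c(L\otimes S_2)\bigr)=c(L\otimes R).
\]
\end{lemma}

\begin{proof}
For a symmetric polynomial $f\in\bbZ[x_1,\dots,x_r]$, let $f(R)$ be its value at the Chern roots of $R$. The class $c(L\otimes S_2)$ has degree at most $m-r$ in each Chern root of $S_2$. By $A^*(Y)$-linearity, it is enough to prove that
\begin{equation}\label{eq:interp}
p_*\bigl(\ctop(R^\vee\otimes Q_2)\,f(S_2)\bigr)=f(R)
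\end{equation}
whenever $f$ has degree at most $m-r$ in each variable. For every $Y$ and $R$, the left side of \eqref{eq:interp} is $g(R)$, where
\[
g(x)=\int_{G(r,m)}f(S_2)\prod_{a=1}^r\ \sum_{j=0}^{m-r}(-x_a)^j\,c_{m-r-j}(Q_2).
\]
This symmetric polynomial also has degree at most $m-r$ in each variable.

To see that $g=f$, take for $Y$ the variety of flags $0=R_0\subset R_1\subset\dots\subset R_r=R\subset K^m$, with $\dim R_a=a$. By (F3), $\ctop(R^\vee\otimes Q_2)$ is now the class of the graph $S_2=R$. So $g(R)=f(R)$ in $A^*(Y)$. This $Y$ is a tower of projective bundles $\bbP(K^m/R_{a-1})$. Hence the monomials $\prod_ac_1(R_a/R_{a-1})^{e_a}$ with $e_a\leq m-a$ form a basis of $A^*(Y)$ \cite[Theorem~3.3(b)]{Ful}. They include all those with every $e_a\leq m-r$, so $g=f$.
\end{proof}

\begin{thm}\label{thm:mather}
In $A_*(\tau_{m,n,k})$ we have $c_M(\tau_{m,n,k})=\nu_*(c(T_{\hat\tau})\cap[\hat\tau])$. If $H$ is the hyperplane class, the image of this class in $A_*(\bbP^{mn-1})$ is
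\[
\sum_{a=0}^{mr}\sum_{b=0}^{mk}\left(\int_{G(k,n)}c(S^\vee\otimes Q)\,c_a(Q^{\vee m})\,c_b(S^{\vee m})\right)(1+H)^{mr-a}H^{mk-b}.
\]
\end{thm}

\begin{proof}
Take $E\subset F$ on $G(k,n)\times G(r,m)$ as in \S\ref{S:nash}, so that $S_1=S$ and $Q_1=Q$. By Proposition~\ref{prop:model} and the Euler sequence, Lemma~\ref{lem:model} applies to $N=\bbP(E)\to\tau_{m,n,k}$ with the bundle $\calT=F(1)/\calO$. Restricting maps to $S$ exhibits $F$ as an extension of $\Hom(S,S_2)$ by $\Hom(Q,K^m)=Q^{\vee m}$. Hence
\[
c(\calT)=c(Q^{\vee m}(1))\,c(S^\vee(1)\otimes S_2),
\qquad\text{while}\qquad
c(T_{\hat\tau})=c(Q^{\vee m}(1))\,c(S^\vee\otimes Q).
\]
Inside $\hat\tau\times G(r,m)$, the variety $N$ is the zero scheme of $Q(-1)\to K^m\to Q_2$, and it has the expected codimension $r(m-r)$. Apply (F3), and then Lemma~\ref{lem:interp} with $Y=\hat\tau$, $R=Q(-1)$ and $L=S^\vee(1)$. The lemma applies because $k\leq m-r$. We get
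\[
p_*\bigl(c(\calT)\cap[N]\bigr)=c(T_{\hat\tau})\cap[\hat\tau],
\]
and applying $\nu_*$ proves the first assertion.

Finally, $\hat\tau\subset G(k,n)\times\bbP^{mn-1}$ is the zero scheme of a section of $S^{\vee m}(1)$, again of the expected codimension. So the image of $c_M(\tau_{m,n,k})$ is the pushforward to $\bbP^{mn-1}$ of
\[
c(S^\vee\otimes Q)\,c(Q^{\vee m}(1))\,\ctop(S^{\vee m}(1)).
\]
Expanding the last two factors gives the stated sum.
\end{proof}

The pushforward $\nu_*(c(T_{\hat\tau})\cap[\hat\tau])$ was first computed, in terms of the same integrals, in \cite{Z1}.

\end{document}
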